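\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm e}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Bohnenblust--Hille interpolation]
{Bohnenblust--Hille Interpolation with Polylogarithmic and Absolute Constants}
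\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a complex $m$-homogeneous polynomial, bounded by one on the
polydisc, whose coefficients have $\ell_2$-norm $\sigma$. We prove that,
in every dimension, $P$ has a coefficient of modulus at least
$(c\sigma/\log^{9/2}2m)^{4m}$. For multilinear forms, and for all
tetrahedral polynomials, the bound improves to $(c\sigma)^{3m}$, with $c$
absolute. Polynomial growth of the Bohnenblust--Hille constants gives only
$(\sigma/m)^{O(m)}$. Thus the interpolation form of the Bohnenblust--Hille
inequality holds with a polylogarithmic constant, and with an absolute
constant in the tetrahedral case, at an exponent of the optimal order $1/m$.
The proofs pass to high powers of $P$ and use support compression and a
fractional Bombieri--Weyl weight. We deduce coefficient inequalities for flat
polynomials, a min-entropy bound for bounded holomorphic functions, and
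improved sample complexity estimates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The Bohnenblust--Hille inequality compares the coefficients of a homogeneous
polynomial with its supremum norm, independently of the number of variables.
It originates in the theory of Dirichlet series \cite{BH}. Its applications
to Sidon constants, Bohr radii and learning theory are governed by the way in
which its constant depends on the degree; see \cite{DFOOS,BPS,EI}.

Let $\DD$ be the open unit disc, $\TT$ the unit circle, and
$[n]:=\{1,\ldots,n\}$. For
\[
 P:\CC^n\longrightarrow\CC,\qquad P(z)=\sum_{|\alpha|=m}b_\alpha z^\alpha,
\]
and $1\le p,q\le\infty$, put
\[
 |P|_q:=\|(b_\alpha)_\alpha\|_{\ell_q},
 \qquad
 \|P\|_p:=\sup_{\|z\|_{\ell_p}\le1}|P(z)|.
\]
Parseval's identity gives $|P|_\infty\le|P|_2\le\|P\|_\infty$. The
Bohnenblust--Hille constant $D_m$ is the least number such that, in every
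dimension,
\begin{equation}\label{eq:BH}
 |P|_{q_m}\le D_m\|P\|_\infty,
 \qquad q_m:=\frac{2m}{m+1}.
\end{equation}
An exponential bound for $D_m$ was obtained in \cite{DFOOS} and a
subexponential one in \cite{BPS}. Pellegrino and Teixeira
\cite[Theorem~A]{PT} then proved that there are absolute constants $K,B_0>0$
with
\begin{equation}\label{eq:PT}
 D_m\le Km^{B_0}\qquad(m\ge1).
\end{equation}
For complex multilinear forms the constant is $O(m^{0.212})$ \cite{BPS}.
Polynomial bounds on the Boolean cube appear in \cite{Ivanisvili,STV}, and
the Hardy--Littlewood constants of polynomials are studied in \cite{PTHL}.

The central question is whether the degree has to enter the constant at all.
N\'u\~nez-Alarc\'on, Pellegrino, Raposo and Teixeira \cite{NPRT} showed that
it does not for symmetric complex multilinear forms, and they located the
contractivity threshold of the Bombieri--Weyl norm at $p=2m+O(1)$. Their
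argument relies on multinomial weights, which suppress the monomials
involving many variables. Here we consider unweighted coefficients, without
any symmetry.

Since $|P|_2^2\le|P|_\infty^{2-q_m}|P|_{q_m}^{q_m}$, inequality \eqref{eq:BH}
implies the \emph{interpolation form}
\begin{equation}\label{eq:interpolation}
 |P|_2\le D_m\|P\|_\infty^{1-\frac1{m+1}}|P|_\infty^{\frac1{m+1}}.
\end{equation}
It says that a bounded polynomial with substantial $L^2$-norm has a large
coefficient. If $\|P\|_\infty=1$ and $|P|_2\ge1/2$, then \eqref{eq:PT}
produces a coefficient of size $m^{-O(m)}$. Boundedness of $D_m$ would
produce one of size $\e^{-O(m)}$, which is the most that can be expected
(Proposition~\ref{prop:obstructions}). Our first result gives
$(\log m)^{-O(m)}$.

\begin{maintheorem}[Polylogarithmic interpolation constant]\label{thm:A}
There is an absolute constant $C>0$ such that, for all $m,n\in\NN$, every
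complex $m$-homogeneous polynomial $P$ on $\CC^n$ satisfies
\begin{equation}\label{eq:A}
 |P|_2\le C(\log2m)^{9/2}\,
 \|P\|_\infty^{1-\frac1{4m}}\,|P|_\infty^{\frac1{4m}}.
\end{equation}
\end{maintheorem}

A polynomial is \emph{tetrahedral} if it has degree at most one in each
variable. Every $m$-linear form on $(\CC^n)^m$ is a tetrahedral
$m$-homogeneous polynomial on $\CC^{mn}$. In this class the degree disappears
from the constant.

\begin{maintheorem}[Absolute interpolation constant]\label{thm:B}
For every $0<\kappa<1$ there is $C_\kappa>0$ such that, for all $m,n\in\NN$,
every complex tetrahedral $m$-homogeneous polynomial $P$ on $\CC^n$ satisfies
\begin{equation}\label{eq:B}
 |P|_2\le C_\kappa\,
 \|P\|_\infty^{1-\frac\kappa{2m}}\,|P|_\infty^{\frac\kappa{2m}}.
\end{equation}
More generally, for $1\le p\le2m$ and $\theta:=\kappa p/(2m)$,
\begin{equation}\label{eq:Bp}
 |P|_2\le C_\kappa\,\|P\|_\infty^{1-\theta}
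 \bigl(m^{m/p}\|P\|_p\bigr)^{\theta}.
\end{equation}
\end{maintheorem}

These theorems do not decide whether $D_m$ is bounded, and they fall short of
that statement in two ways. The exponents in \eqref{eq:A} and \eqref{eq:B}
are smaller than the exponent in \eqref{eq:interpolation} by a bounded
factor. Also, they yield an $\ell_q$-estimate with $q<2$ only when the
nonzero coefficients are comparable up to an exponential factor, as follows.

\begin{corollary}[Flat polynomials]\label{cor:flat}
Let $P$ be a complex $m$-homogeneous polynomial, and suppose that the moduli
of any two nonzero coefficients have ratio at most $B^m$. Then
\[
 |P|_{q_{4m}}\le CB^{1/4}(\log2m)^{9/2}\|P\|_\infty.
\]
If $P$ is also tetrahedral, then $|P|_{q_{3m}}\le CB^{1/3}\|P\|_\infty$.
Here $C$ is absolute.
\end{corollary}

In particular, a tetrahedral polynomial with coefficients in $\TT\cup\{0\}$
and $\|P\|_\infty=O(|P|_2)$ has at most $\e^{O(m)}$ terms. This is a polydisc
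analogue of the flat polynomial conjecture of Arunachalam, Chakraborty,
Kouck\'y, Saurabh and de Wolf \cite{ACKSW}.

For an $m$-linear form $T$, let $\|T\|$ and $\|T\|_{\mathrm{sp}}$ be its norms
on products of $\ell_\infty$-balls and of Euclidean balls, respectively.

\begin{corollary}[Unimodular forms]\label{cor:unimodular}
For every $0<\kappa<1$ there is $c_\kappa>0$ such that, for all $m,n\in\NN$,
every $m$-linear form $T:(\CC^n)^m\to\CC$ with unimodular coefficients
satisfies
\[
 \|T\|\ge c_\kappa\,n^{\frac m2+\frac\kappa4}
 \qquad\text{and}\qquad
 \|T\|\ge c_\kappa\,n^{\frac{m+\kappa}2}\,\|T\|_{\mathrm{sp}}^{-\kappa/m}.
\]
\end{corollary}

By comparison, the bound $\|T\|\ge c\,m^{-0.212}n^{(m+1)/2}$ is weaker than
the trivial estimate $\|T\|\ge n^{m/2}$ once $m$ exceeds a fixed power of
$n$.

The next statement is a holomorphic version, up to a doubly logarithmic
factor, of the Fourier min-entropy--influence conjecture \cite{OWZ}. For
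Boolean functions, the corresponding theorem of Kelman, Kindler, Lifshitz,
Minzer and Safra \cite{KKLMS} has a single logarithm.

\begin{corollary}[Min-entropy and mean degree]\label{cor:minentropy}
For every $\sigma\in(0,1]$ there is $C_\sigma>0$ with the following property.
If $f=\sum_\alpha b_\alpha z^\alpha$ is holomorphic and bounded by one on
$\DD^n$, $\sum_\alpha|b_\alpha|^2\ge\sigma^2$, and
$I:=\sum_\alpha|\alpha||b_\alpha|^2<\infty$, then
\[
 \max_\alpha|b_\alpha|\ge\exp\bigl(-C_\sigma(1+I)\log\log(20+I)\bigr).
\]
\end{corollary}

Eskenazis and Ivanisvili \cite{EI} discovered that Bohnenblust--Hille
inequalities control the number of random samples needed to learn a bounded
polynomial. With \eqref{eq:PT}, their argument uses
$(m/\varepsilon)^{O(m)}\log n$ samples. The following improvement concerns
the number of samples only, not the running time.

\begin{corollary}[Recovery from random samples]\label{cor:learning}
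Let $\varepsilon,\delta\in(0,1)$. An unknown complex $m$-homogeneous
polynomial $P$ on $\CC^n$ with $\|P\|_\infty\le1$ can be recovered within
$\varepsilon$ in $L^2(\TT^n)$, with probability at least $1-\delta$, from its
values at no more than
\[
 \left(\frac{C(\log2m)^{9/2}}{\varepsilon}\right)^{8m}\log\frac{2n}{\delta}
\]
independent uniform points of $\TT^n$. For tetrahedral $P$, the number
$(C/\varepsilon)^{6m}\log(2n/\delta)$ suffices. Here $C$ is absolute.
\end{corollary}

\begin{proof}[Proof of Corollaries~\ref{cor:flat}--\ref{cor:learning}]
Write \eqref{eq:A}, or \eqref{eq:B} with $\kappa=2/3$, as
$|P|_2\le A\|P\|_\infty^{1-1/k}|P|_\infty^{1/k}$, where $k=4m$ or $k=3m$.

If $P$ is as in Corollary~\ref{cor:flat} and has $M$ terms, then
$|P|_\infty\le B^mM^{-1/2}\|P\|_\infty$. By H\"older's inequality,
\[
 |P|_{q_k}\le M^{1/(2k)}|P|_2\le AB^{m/k}\|P\|_\infty.
\]

Regard the form in Corollary~\ref{cor:unimodular} as a polynomial $P$. Then
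$|P|_\infty=1$ and $\|P\|_\infty=\|T\|\ge|P|_2=n^{m/2}$, while the
arithmetic--geometric mean inequality gives
$m^{m/2}\|P\|_2=\|T\|_{\mathrm{sp}}$. Apply \eqref{eq:B}, and \eqref{eq:Bp}
with $p=2$.

For Corollary~\ref{cor:minentropy}, take $m:=\lceil4I/\sigma^2\rceil+1$ and
the homogenized Fej\'er mean
\[
 P(z_0,z):=\sum_{|\alpha|\le m}\Bigl(1-\frac{|\alpha|}m\Bigr)
 b_\alpha z_0^{m-|\alpha|}z^\alpha.
\]
It satisfies $\|P\|_\infty\le1$ and
$|P|_2\ge\sigma-(I/m)^{1/2}\ge\sigma/2$. Now apply Theorem~\ref{thm:A}.

Finally, put $\eta:=(\varepsilon/2A)^k$. By Hoeffding's inequality and a union
bound, $O(\eta^{-2}m\log(2n/\delta))$ samples make every empirical mean of
$P(z)\overline z^\alpha$, $|\alpha|=m$, lie within $\eta/2$ of $b_\alpha$,
with probability at least $1-\delta$. Output any polynomial $Q$ of the given
class, with $\|Q\|_\infty\le1$, whose coefficients are within $\eta/2$ of
these means. On this event such a $Q$ exists, $|P-Q|_\infty\le\eta$, and
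$|P-Q|_2\le2A\eta^{1/k}=\varepsilon$.
\end{proof}

The classical proofs of \eqref{eq:BH} lower the degree. We first raise it, by
passing to a power $P^r$. Section~\ref{sec:compression} shows that, after some
variables are deleted, a typical monomial of $P^r$ involves far fewer than
$rm$ distinct variables. Section~\ref{sec:entropy} shows that the loss in the
classical degree reduction is paid once for each distinct variable. These
facts give Theorem~\ref{thm:A} in Section~\ref{sec:main}. The proof of
Theorem~\ref{thm:B}, in Section~\ref{sec:weights}, is independent of them and
uses no earlier coefficient inequality.

Throughout, $c$ and $C$ denote positive absolute constants that may change
between occurrences. Integrals and $L^u$-norms on tori are taken with respect
to normalized Haar measure.

\section{Powers of a polynomial and support compression}
\label{sec:compression}

Let $F=\sum_\gamma c_\gamma z^\gamma$ be a polynomial on $\CC^n$. Write
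$N(\gamma):=\#\supp\gamma$, and define the influence of the $i$th variable by
\[
 \Inf_i(F):=\sum_{\gamma_i\ne0}|c_\gamma|^2
 =\bigl\|F-F|_{z_i=0}\bigr\|_{L^2}^2.
\]
If $F\ne0$, its \emph{spectral sample} is the random multi-index $\Gamma$ with
$\PP(\Gamma=\gamma)=|c_\gamma|^2/|F|_2^2$.

For $X\subseteq[n]$, let $F_{[X]}$ be obtained from $F$ by setting the
variables in $X$ equal to zero. This operation commutes with products. It is
an average of rotations, and so, up to a unimodular weight, is the extraction
of the component of a given degree in a given set of variables. Both
operations are therefore contractive on $L^u(\TT^n)$ for $1\le u\le\infty$,
and they commute with each other.

We return from a power to the original polynomial through the following
estimates.

\begin{lemma}\label{lem:powers}
Let $P$ be $m$-homogeneous, $r\in\NN$, and
$P^r=\sum_{|\gamma|=rm}c_\gamma z^\gamma$. For every $\gamma$ and every
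$1\le p<\infty$,
\[
 |c_\gamma|\le\|P\|_\infty^r,\qquad
 |c_\gamma|\le r^{rm}|P|_\infty^r,\qquad
 |c_\gamma|\le\bigl(m^{m/p}\|P\|_p\bigr)^r
 \left(\frac{r^{rm}}{\gamma!}\right)^{1/p}.
\]
\end{lemma}

\begin{proof}
The first bound is Cauchy's estimate. The second holds because $\gamma$ has
$\prod_i\binom{\gamma_i+r-1}{\gamma_i}\le r^{rm}$ representations as an
ordered sum of $r$ multi-indices. For the third, apply Cauchy's estimate on
the polydisc with radii $(\gamma_i/rm)^{1/p}$, which lies in the unit ball of
$\ell_p^n$, and use $\gamma_i^{\gamma_i}\ge\gamma_i!$.
\end{proof}

The next lemma is a holomorphic counterpart of the Aaronson--Ambainis
conjecture \cite{AA}, recently proved on the Boolean cube by Turturean
\cite{Turturean}. On the polydisc it has a short direct proof.

\begin{lemma}\label{lem:influence}
Let $g$ be $k$-homogeneous, $k\ge1$, with $\|g\|_\infty\le1$ and
$v:=|g|_2^2>0$. Then
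\[
 \tau:=\max_i\Inf_i(g)\ge\frac{v^2}{2k}.
\]
\end{lemma}

\begin{proof}
Put $Z_r:=|g^r|_2^2$ and $R_r:=Z_r/Z_{r-1}$, so that $R_1=v$ and $R_r\le1$.
Write $g=\sum a_\alpha z^\alpha$ and $g^r=\sum c_\beta z^\beta$. We estimate
$Z_{r+1}=\|\overline g\,g^r\|_{L^2}^2$ by using two disjoint sets of
frequencies.

Since $\langle\overline g\,g^r,g^{r-1}\rangle=Z_r$, the frequencies with no
negative entry contribute at least $Z_r^2/Z_{r-1}$. If the negative entries
of a frequency add up to $-k$, then it can be written as $\beta-\alpha$ with
$|\alpha|=k$ in only one way, namely with $\alpha$ and $\beta$ equal to its
negative and positive parts. Such frequencies contribute
\[
 \sum_\beta|c_\beta|^2
 \sum_{\supp\alpha\,\cap\,\supp\beta=\emptyset}|a_\alpha|^2
 \ge Z_r(v-rk\tau),
\]
because $N(\beta)\le rk$. Hence $R_{r+1}\ge R_r+v-rk\tau$, and
\[
 1\ge R_r\ge rv-\tfrac12k\tau r(r-1).
\]
For $r=\lceil2/v\rceil$ this gives $k\tau(r-1)\ge v$. Since $r-1\le2/v$, the
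lemma follows.
\end{proof}

We combine this with the query procedure of \cite[Theorem~3.3]{AA}.

\begin{lemma}\label{lem:deletion}
Let $W\subseteq[n]$ and $k\in\NN$. Let $g$ be a polynomial of degree at most
$k$ in the variables of $W$, with $\|g\|_\infty\le1$ and $v:=|g|_2^2>0$. If
$X$ is a uniformly random subset of $W$, then, for every $r\in\NN$,
\[
 \EE_X\|g_{[X]}\|_{L^{2r}}^{2r}\ge2^{-T}\left(\frac v2\right)^r,
 \qquad T:=\left\lceil\frac{128k^4}{v^2}\right\rceil.
\]
\end{lemma}

\begin{proof}
Let $z$ be uniform on $\TT^n$ and independent of $X$. First reveal all its
coordinates outside $W$. Then reveal coordinates in $W$ one at a time, as
follows. Regard $g$ as a polynomial in the unrevealed variables. Stop if its
variance is at most $v/4$, or if $T$ coordinates in $W$ have been revealed.
Otherwise reveal the first variable of largest influence.

Whenever the procedure continues, the current polynomial has a homogeneous
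component of degree between $1$ and $k$ whose squared $L^2$-norm is at least
$v/(4k)$. By Lemma~\ref{lem:influence}, the variable revealed has influence at
least $\tau:=v^2/(32k^3)$. Revealing it removes this influence and preserves
the other influences in conditional expectation. The initial sum of the
influences of the variables in $W$ has expectation at most $kv$. Thus the
expected number of steps is at most $kv/\tau$, and the probability of making
$T$ steps is at most $kv/(\tau T)\le v/4$.

Let $\mathcal F$ be the $\sigma$-algebra of the revealed data, and let
$U\subseteq W$ be the set of coordinates revealed in $W$. Conditionally on
$\mathcal F$, the remaining coordinates are independent and uniform. The
variance never exceeds one, so the expected final variance is at most $v/2$.
Therefore
\[
 \EE\bigl|\EE[g(z)\mid\mathcal F]\bigr|^2\ge\frac v2.
\]
Given $\mathcal F$, the event $X\cap U=\emptyset$ has probability at least
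$2^{-T}$. On this event
\[
 \EE[g_{[X]}(z)\mid\mathcal F,X]=g_{[W\setminus U]}(z)
 =\EE[g(z)\mid\mathcal F].
\]
Two applications of Jensen's inequality finish the proof.
\end{proof}

The factor $2^{-T}$ does not depend on $r$, so it is harmless once $r\ge T$.

\begin{proposition}[Support compression]\label{prop:compression}
Let $P$ be $m$-homogeneous, with $\|P\|_\infty\le1$ and $\sigma:=|P|_2>0$, and
let $L\le m$ be a positive integer. There are a positive integer
$r\le CL^6\sigma^{-4}$ and a set $X\subseteq[n]$ such that $Q:=P_{[X]}$ and
the spectral sample $\Gamma$ of $Q^r$ satisfy
\begin{equation}\label{eq:compression}
 \|Q\|_{L^{2r}}^2\ge\frac{\sigma^2}{320L},
 \qquad
 \EE N(\Gamma)\le\frac{4rm}{L}\log\frac{80L}{\sigma^2}.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
 t:=\frac Lm,\qquad v_0:=\frac{\sigma^2}{10L},\qquad
 r:=\left\lceil\frac{128(4L)^4}{v_0^2}\right\rceil.
\]
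Put each index into $W$ independently with probability $t$, and let $X$ be a
uniformly random subset of $W$. Thus each index belongs to $X$ independently
with probability $t/2$.

The quantity $\sum_\alpha|b_\alpha|^2\sum_{i\in W}\alpha_i$ has expectation
$L\sigma^2$, so it is at most $2L\sigma^2$ with probability at least $1/2$.
For such $W$, the monomials of degree at most $4L$ in $W$ carry at least half
of $|P|_2^2$. Hence one of the $4L+1$ components of $P$ of degree
$0,\ldots,4L$ in $W$, say $g$, has $|g|_2^2\ge v_0$. Since
$\|g\|_\infty\le1$ and $\|g_{[X]}\|_{L^{2r}}\le\|P_{[X]}\|_{L^{2r}}$,
Lemma~\ref{lem:deletion} yields
\[
 \Phi:=\EE_X\|P_{[X]}\|_{L^{2r}}^{2r}
 \ge\frac12\,2^{-r}\left(\frac{v_0}2\right)^r
 \ge\left(\frac{v_0}8\right)^r.
\]

Write $P^r=\sum c_\gamma z^\gamma$, and give a pair $(X,\gamma)$ the
probability
\[
 \PP^*(X,\gamma):=\Phi^{-1}\,\PP(X)\,|c_\gamma|^2\,
 \mathbf 1_{\{X\cap\,\supp\gamma=\emptyset\}}.
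\]
Given $X$, the law of $\gamma$ is that of the spectral sample of
$(P_{[X]})^r$. The marginal law of $\gamma$ is
$\Phi^{-1}|c_\gamma|^2(1-t/2)^{N(\gamma)}$. As $\sum|c_\gamma|^2\le1$,
Jensen's inequality gives
\[
 \frac t2\,\EE^*N(\gamma)
 \le\log\EE^*(1-t/2)^{-N(\gamma)}
 \le\log\frac1\Phi\le r\log\frac8{v_0}.
\]
Under $\PP^*$, the event $\|P_{[X]}\|_{L^{2r}}^{2r}<\Phi/4$ has probability at
most $1/4$, and the event $\EE^*[N(\gamma)\mid X]>2\EE^*N(\gamma)$ has
probability at most $1/2$. A set $X$ outside both events satisfies
\eqref{eq:compression}.
\end{proof}

\section{Control of the coefficient entropy by the support size}
\label{sec:entropy}

We write $H$ for Shannon entropy, with natural logarithms, and
\[
 \Ent(\rho):=\int\rho\log\rho-\int\rho\,\log\int\rho\qquad(\rho\ge0).
\]
The argument of this section is an entropy form of the two-block degree
reduction in \cite{BPS,PT}; related restriction arguments on the Boolean cube
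occur in \cite{KKLMS,Han}. We need a version that counts distinct variables,
and in which $F=Q^r$ is charged for the ratio
$\|Q\|_\infty/\|Q\|_{L^{2r}}$ rather than for its $r$th power.

\begin{lemma}\label{lem:LSI}
Let $G$ be a polynomial of degree at most $d$ in each variable, and put
$\ell:=4+2\log(d+1)$. Then
\[
 \Ent(|G|^2)\le\ell\sum_i\Inf_i(G).
\]
\end{lemma}

\begin{proof}
On a product space, $\Ent(\rho)$ is at most the sum of the averaged
one-variable entropies \cite[Chapter~4]{BLM}. We may thus assume that $G$
depends on one variable and that $|G|_2=1$. Then $|G|^2\le d+1$ on $\TT$. The
function $\psi(x):=x^2\log x^2-x^2+1$ has $\psi(1)=\psi'(1)=0$ and
$\psi''(x)=4+4\log x\le\ell$ on $(0,\sqrt{d+1}\,]$. Consequently,
\[
 \Ent(|G|^2)=\int\psi(|G|)
 \le\frac\ell2\int(|G|-1)^2
 =\ell\Bigl(1-\int|G|\Bigr)
 \le\ell\bigl(1-|G(0)|^2\bigr).\qedhere
\]
\end{proof}

Let $F\ne0$ have degree at most $d$, and let $\Gamma$ be its spectral sample.
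For $W\subseteq[n]$, write $y$ for the variables outside $W$, and put
\[
 M_W(y):=\int|F(y,z_W)|^2\,dz_W.
\]
Choose $y$ with density $M_W/|F|_2^2$, and then take the spectral sample of
$F(y,\cdot)$. By Parseval's identity, the result has the same law as the
restriction $\Gamma_W$ of $\Gamma$ to $W$, and we denote it by the same
symbol. Define
\[
 h(W):=H(\Gamma_W\mid y).
\]
In particular, $h([n])=H(\Gamma)$.

\begin{lemma}\label{lem:splitting}
If $W$ is the disjoint union of $A$ and $B$, then
\[
 h(W)\le h(A)+h(B)+\ell\,\EE N(\Gamma_W).
\]
\end{lemma}

\begin{proof}
Each term is the average, with respect to the density $M_W/|F|_2^2$, of the
corresponding quantity for $F(y,\cdot)$. We may therefore assume $W=[n]$ and
$|F|_2=1$. Write $F=\sum_\beta z_A^\beta F_\beta(z_B)$. By the definition of
$h(A)$ and Lemma~\ref{lem:LSI},
\[
 H(\Gamma_A)-h(A)
 =\sum_\beta\Ent(|F_\beta|^2)-\Ent(M_A)
 \le\ell\sum_\beta\sum_{i\in B}\Inf_i(F_\beta)
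 =\ell\,\EE N(\Gamma_B).
\]
Interchange $A$ and $B$, add the two estimates, and use
$H(\Gamma)\le H(\Gamma_A)+H(\Gamma_B)$.
\end{proof}

\begin{proposition}\label{prop:entropy}
Let $Q\ne0$ be $m$-homogeneous on $\CC^n$, with $\|Q\|_\infty\le1$, and let
$\Gamma$ be the spectral sample of $Q^r$. If
\[
 \Lambda\ge\max\bigl\{2,\ rm,\ \|Q\|_{L^{2r}}^{-1},\ \log n\bigr\},
\]
then
\[
 H(\Gamma)\le C(\log\Lambda)^2\,\EE N(\Gamma).
\]
\end{proposition}

\begin{proof}
Put $F:=Q^r$, $d:=rm$ and $s:=\|Q\|_{L^{2r}}$, so that $|F|_2^2=s^{2r}$ and
$1\le N(\Gamma)\le d$. Choose $J\in\NN$ with $\Lambda^3\le2^J<2\Lambda^3$.

\medskip\noindent\textbf{Reduction to small cells.}
Given a partition of $[n]$ into $2^J$ possibly empty cells, let $\delta$ be
the expected number of elements of $\supp\Gamma$ that share their cell with
another element of $\supp\Gamma$. For a uniformly random partition, the mean
of $\delta$ is at most $d^22^{-J}\le1/\Lambda$. Fix a partition with
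$\delta\le1/\Lambda$. Applying Lemma~\ref{lem:splitting} along a binary tree
of depth $J$ whose leaves are the cells, we obtain
\begin{equation}\label{eq:tree}
 H(\Gamma)\le J\ell\,\EE N(\Gamma)+\sum_{W}h(W),
\end{equation}
where $W$ runs over the cells.

For $i$ in the cell $W$, define
\[
 u_i(y):=\PP\bigl(\supp\Gamma_W=\{i\}\mid y\bigr),
 \qquad
 w_i(y):=\PP(\Gamma_i\ne0\mid y)-u_i(y).
\]
Then $\sum_i\EE(u_i+w_i)=\EE N(\Gamma)$ and $\sum_i\EE w_i=\delta$. The
function $\varphi(x):=x\log(1/x)$ is concave and subadditive. A random
variable in $\{0,\ldots,d\}$ that is nonzero with probability $x$ has entropy
at most $\varphi(x)+x(1+\log d)$. Hence
\begin{equation}\label{eq:cells}
 \sum_Wh(W)\le(1+\log d)\,\EE N(\Gamma)
 +\sum_i\EE\varphi(u_i)+\sum_i\EE\varphi(w_i).
\end{equation}
By concavity, the last sum is at most
$n\varphi(\delta/n)=\delta\log n+\varphi(\delta)\le2$.

\medskip\noindent\textbf{The pure powers.}
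Fix a cell $W$ and a point $y$. For $1\le j\le m$, the coefficients of the
monomials $z_i^j$, $i\in W$, in $Q(y,\cdot)$ have absolute sum at most one.
To see this, take the $j$-homogeneous component, average over independent
$j$th roots of unity in the coordinates, and align the phases; this is the
diagonal projection used in \cite{NPRT}. It follows that the numbers
\[
 \Delta_i(y):=\sup_{\zeta\in\TT}|Q(y,\zeta e_i)-Q(y,0)|
\]
satisfy $\sum_{i\in W}\Delta_i(y)\le m$. Here $e_i$ is the $i$th basis vector
of $\CC^W$.

Both $|Q(y,0)|$ and the $L^{2r}(\TT)$-norm of $\zeta\mapsto Q(y,\zeta e_i)$
are at most $M_W(y)^{1/(2r)}$. Since
$|a^r-b^r|\le r|a-b|(|a|^{r-1}+|b|^{r-1})$,
\[
 \sqrt{u_i(y)M_W(y)}
 =\bigl\|Q(y,\zeta e_i)^r-Q(y,0)^r\bigr\|_{L^2(d\zeta)}
 \le2r\Delta_i(y)\,M_W(y)^{\frac{r-1}{2r}}.
\]
Summing over $i$ and using Jensen's inequality, we get
\[
 \sum_{i\in W}\EE\sqrt{u_i}
 \le\frac{2d}{s^{2r}}\int M_W^{1-\frac1{2r}}\le\frac{2d}{s}.
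\]
Thus $\sum_{i=1}^n\EE\sqrt{u_i}\le\Lambda_1:=4\Lambda^5$. The inequality
$\log x\le x$, applied at $x=1/(\Lambda_1\sqrt u)$, gives
$\varphi(u)\le2u\log\Lambda_1+2\sqrt u/\Lambda_1$. Therefore
\[
 \sum_i\EE\varphi(u_i)\le2(\log\Lambda_1)\,\EE N(\Gamma)+2.
\]
Insert this in \eqref{eq:cells} and \eqref{eq:tree}. Each of $J$, $\ell$ and
$\log\Lambda_1$ is at most $C\log\Lambda$, and $N(\Gamma)\ge1$, so the
proposition follows.
\end{proof}

\section{Fractional Bombieri--Weyl weights and the absolute constant}
\label{sec:weights}

Fix $m\in\NN$ and $0<\kappa<1$. Put
\[
 \kappa_2:=\frac{\kappa^2}{1-\kappa},\qquad \kappa_k:=\kappa\quad(k\ge3),
\]
and define a nondecreasing sequence by
\[
 \lambda_0:=0,\qquad\lambda_1:=\lambda_2:=1,\qquad
 \lambda_{k+1}:=\lambda_k\left(1+\frac{\kappa_k}{m(k-1)}\right)\quad(k\ge2).
\]
In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the inner
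product on polynomials for which the monomials are orthogonal and
\[
 \|z^\gamma\|^2:=\prod_{i=1}^n\ \prod_{k=1}^{\gamma_i}\lambda_k.
\]
Since $\lambda_k\le\e^{\kappa_2/m}k^{\kappa/m}$,
\begin{equation}\label{eq:weight}
 \|z^\gamma\|^2\le\e^{\kappa_2|\gamma|/m}(\gamma!)^{\kappa/m}.
\end{equation}
Up to a factor depending on the degree, the Bombieri--Weyl norm corresponds
to the weight $\gamma!$. Our weight is comparable to a small power of that
one, and it equals one on tetrahedral monomials.

Let $S_i$ be multiplication by $z_i$, and let $E_{i,k}$ be the orthogonal
projection onto the monomials with $\gamma_i=k$. Then
$S_i^*z^\gamma=\lambda_{\gamma_i}z^{\gamma-e_i}$, and
\begin{equation}\label{eq:commutator}
 K_i:=S_i^*S_i-S_iS_i^*
 =E_{i,0}+\sum_{k\ge2}(\lambda_{k+1}-\lambda_k)E_{i,k}.
\end{equation}
Operators attached to different variables commute.

Let $P\ne0$ be tetrahedral and $m$-homogeneous. For $A\subseteq[n]$, put
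$K_A:=\prod_{i\in A}K_i$, and let $M_A$ be multiplication by
$(\prod_{i\in A}\partial_i)P$. We abbreviate $M_{\{i\}}$ to $M_i$.

The identity behind the next lemma is a weighted version of the differential
identity of Newman and Shapiro \cite{NS} and of Beauzamy and D\'egot
\cite{BD}, which implies Bombieri's product inequality \cite{BBEM}.

\begin{lemma}\label{lem:product}
For every polynomial $F$,
\[
 \|PF\|^2\ge\|M_\emptyset^*F\|^2
 +\frac1m\sum_i\|M_iE_{i,0}F\|^2
 +\sum_i\sum_{k\ge2}(\lambda_{k+1}-\lambda_k)\|M_i^*E_{i,k}F\|^2.
\]
\end{lemma}

\begin{proof}
Write $P=\sum_Bb_B\prod_{i\in B}z_i$ and $S_B:=\prod_{i\in B}S_i$. By
\eqref{eq:commutator},
\[
 S_{B}^*S_{B'}
 =\sum_{A\subseteq B\cap B'}S_{B'\setminus A}\,K_A\,S_{B\setminus A}^*.
\]
Multiplying by $\overline{b_B}b_{B'}$ and summing gives
\begin{equation}\label{eq:identity}
 \|PF\|^2=\sum_{|A|\le m}\langle K_AM_A^*F,M_A^*F\rangle.
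\end{equation}
This identity uses only that $P$ is tetrahedral. If $i\in A$, then $M_A$
commutes with every $E_{i,k}$, and $E_{i,0}K_{A\setminus\{i\}}=E_{i,0}K_A$.
Thus \eqref{eq:identity}, applied to $\partial_iP$ and $E_{i,0}F$, reads
\[
 \|M_iE_{i,0}F\|^2=\sum_{A\ni i}\langle E_{i,0}K_AM_A^*F,M_A^*F\rangle.
\]
In \eqref{eq:identity}, keep the term $A=\emptyset$. For $2\le|A|\le m$, use
the inequality of diagonal operators
$K_A\ge m^{-1}\sum_{i\in A}E_{i,0}K_A$. For $A=\{i\}$, use
\eqref{eq:commutator} and $E_{i,0}\ge m^{-1}E_{i,0}$. The lemma follows.
\end{proof}

The middle term in Lemma~\ref{lem:product} detects the variables that occur
once in a monomial of $P^r$. The last term detects those that are repeated.
The weights have been chosen so that the two effects add up to the same
growth, whatever their proportions.

\begin{proposition}\label{prop:growth}
There is an absolute constant $c>0$ such that, for every $r\in\NN$,
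\[
 \|P^r\|^2\ge c^r(r!)^\kappa|P|_2^{2r}.
\]
\end{proposition}

\begin{proof}
Put $Z_r:=\|P^r\|^2$, $R_r:=Z_r/Z_{r-1}$, and
\[
 \pi_{r,k}:=\frac{k}{rmZ_r}\sum_i\|E_{i,k}P^r\|^2\quad(r,k\ge1),
 \qquad a_r:=\pi_{r,1}.
\]
Homogeneity gives $\sum_{k\ge1}\pi_{r,k}=1$. Since $P$ is affine in $z_i$, the
binomial formula gives
\begin{equation}\label{eq:binomial}
 E_{i,k}P^r=\frac rk\,M_iS_iE_{i,k-1}P^{r-1}\qquad(k\ge1).
\end{equation}

We estimate the three terms of Lemma~\ref{lem:product} for $F=P^r$. As
$\langle M_\emptyset^*P^r,P^{r-1}\rangle=Z_r$, the first is at least
$Z_r^2/Z_{r-1}$. In particular, $R_2\ge R_1=|P|_2^2$. By
\eqref{eq:binomial} and $\lambda_1=1$, the second term equals
\[
 \frac1{m(r+1)^2}\sum_i\|E_{i,1}P^{r+1}\|^2=\frac{a_{r+1}}{r+1}Z_{r+1}.
\]
For the third, let $r,k\ge2$. By \eqref{eq:binomial} and the Cauchy--Schwarz
inequality,
\[
\begin{aligned}
 (mZ_r\pi_{r,k})^2
 &=\Bigl|\sum_i\langle M_i^*E_{i,k}P^r,\,S_iE_{i,k-1}P^{r-1}\rangle\Bigr|^2\\
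 &\le\lambda_k\,\frac{(r-1)mZ_{r-1}\pi_{r-1,k-1}}{k-1}
 \sum_i\|M_i^*E_{i,k}P^r\|^2.
\end{aligned}
\]
Recall that $\lambda_{k+1}-\lambda_k=\lambda_k\kappa_k/(m(k-1))$. After
division by $Z_r$, Lemma~\ref{lem:product} therefore gives, for $r\ge2$,
\begin{equation}\label{eq:recursion}
 R_{r+1}\left(1-\frac{a_{r+1}}{r+1}\right)
 \ge R_r\left(1+\frac{X_r}{r-1}\right),
 \qquad
 X_r:=\sum_{k\ge2}\kappa_k\frac{\pi_{r,k}^2}{\pi_{r-1,k-1}}.
\end{equation}
A vanishing denominator forces a vanishing numerator, and such terms are
omitted.

Use $x^2/y\ge2\tau x-\tau^2y$, with $\tau=(1-\kappa)/\kappa$ for $k=2$ and
$\tau=1$ for $k\ge3$. For $k=2$ we have $\kappa_2\tau=\kappa$ and
$\kappa_2\tau^2=1-\kappa$. Hence
\[
\begin{aligned}
 X_r&\ge2\kappa(1-a_r)-(1-\kappa)a_{r-1}-\kappa(1-a_{r-1})\\
 &=\kappa-2\kappa a_r+(2\kappa-1)a_{r-1}=:Y_r.
\end{aligned}
\]
Since $X_r\ge0$ and $Y_r\le2$, taking logarithms in \eqref{eq:recursion}
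yields
\[
 \log\frac{R_{r+1}}{R_r}
 \ge\frac{a_{r+1}}{r+1}+\frac{Y_r}{r-1}-\frac{2}{(r-1)^2}.
\]
Sum these inequalities. Apart from at most four boundary indices, whose
contribution is bounded below by an absolute constant, each $a_j\in[0,1]$
occurs with the summable coefficient
\[
 \frac1j-\frac{2\kappa}{j-1}+\frac{2\kappa-1}{j}=-\frac{2\kappa}{j(j-1)}.
\]
It follows that $\log(R_r/R_2)\ge\kappa\log r-C$ for $r\ge2$. Thus
$R_r\ge c\,r^\kappa|P|_2^2$ for every $r\ge1$, and $Z_r=R_1\cdots R_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume $P\ne0$. Let $\theta=\kappa p/(2m)\in(0,1)$ and
\[
 \Theta:=\|P\|_\infty^{1-\theta}\bigl(m^{m/p}\|P\|_p\bigr)^\theta.
\]
Take the geometric mean of the first and third bounds in
Lemma~\ref{lem:powers}, with weights $1-\theta$ and $\theta$. Since
$2\theta/p=\kappa/m$, the coefficients of $P^r$ satisfy
\[
 |c_\gamma|^2(\gamma!)^{\kappa/m}\le\Theta^{2r}r^{\kappa r}.
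\]
There are at most $(rm+1)^n$ of them. By \eqref{eq:weight} and
Proposition~\ref{prop:growth},
\[
 c^r(r!)^\kappa|P|_2^{2r}\le\|P^r\|^2
 \le(rm+1)^n\,\e^{\kappa_2r}\,r^{\kappa r}\,\Theta^{2r}.
\]
Use $r!\ge(r/\e)^r$, take $2r$th roots, and let $r\to\infty$ with $P$ fixed.
The factor containing the dimension tends to one, so
$|P|_2\le C\e^{\kappa_2/2}\Theta$. This is \eqref{eq:Bp}.

Finally, a tetrahedral polynomial satisfies
$|P(z)|\le|P|_\infty\|z\|_{\ell_1}^m/m!$. Hence
$m^m\|P\|_1\le\e^m|P|_\infty$, and the case $p=1$ gives \eqref{eq:B}.
\end{proof}

\section{Proof of the polylogarithmic theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Normalize $\|P\|_\infty=1$ and put $\sigma:=|P|_2$. Since $|P|_\infty\le1$,
inequality \eqref{eq:interpolation} covers any bounded range of degrees. We
may thus assume that $m\ge3$ and that $L:=\lceil(\log m)^3\rceil\le m$.

If $\sigma\le1/D_m$, then multiplying \eqref{eq:interpolation} by $\sigma$
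gives
\[
 \sigma^2\le|P|_\infty^{\frac1{m+1}}\le|P|_\infty^{\frac1{2m}},
\]
which implies \eqref{eq:A}. Assume from now on that $\sigma>1/D_m$.

We first reduce the dimension. Put $\eta:=(\sigma/2D_m)^{m+1}$. By
\eqref{eq:BH} and $D_m\ge1$,
\[
 \sum_{|b_\alpha|\le\eta}|b_\alpha|^2
 \le\eta^{\frac2{m+1}}D_m^2=\frac{\sigma^2}4.
\]
The other monomials number at most $\eta^{-2}$ and involve at most
$m\eta^{-2}$ variables. Set all remaining variables equal to zero. In view of
\eqref{eq:PT}, this produces a polynomial $\widetilde P$ in $\widetilde n$
variables with
\[
 \|\widetilde P\|_\infty\le1,\qquad
 |\widetilde P|_2\ge\frac\sigma2\ge m^{-C},\qquad
 \log\widetilde n\le Cm\log m.
\]

Apply Proposition~\ref{prop:compression} to $\widetilde P$. We obtain
$r\le CL^6\sigma^{-4}\le m^C$ and a polynomial $Q$, with $\|Q\|_\infty\le1$
and $|Q|_\infty\le|P|_\infty$, such that the spectral sample $\Gamma$ of
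$Q^r$ satisfies
\[
 \|Q\|_{L^{2r}}\ge m^{-C},
 \qquad
 \EE N(\Gamma)\le\frac{Crm\log m}{L}\le\frac{Crm}{(\log m)^2}.
\]
Proposition~\ref{prop:entropy} applies with $\Lambda=m^C$, and gives
$H(\Gamma)\le Crm$.

Some value of $\Gamma$ has probability at least $\e^{-H(\Gamma)}$. Together
with Lemma~\ref{lem:powers}, this shows that
\[
 r^{rm}|P|_\infty^r\ge|Q^r|_\infty
 \ge\|Q\|_{L^{2r}}^{r}\,\e^{-H(\Gamma)/2}\ge\e^{-Crm}.
\]
Therefore
\[
 |P|_\infty^{1/m}\ge\frac cr\ge\frac{c\,\sigma^4}{(\log m)^{18}}.
\]
Taking fourth roots proves \eqref{eq:A}.
\end{proof}

\section{Sharpness and the real case}

Two known examples mark the limits of Theorems~\ref{thm:A} and~\ref{thm:B}.
The first goes back to Bohnenblust and Hille \cite{BH}. The second is the real
example used in \cite{NPRT}.

\begin{proposition}\label{prop:obstructions}
\textup{(a)} For all $m,n\ge2$ there is an $m$-linear form on $(\CC^n)^m$
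whose associated polynomial satisfies
\[
 \|P\|_\infty\le1,\qquad|P|_2=n^{-1/2},\qquad|P|_\infty=n^{-(m+1)/2}.
\]
Thus a dimension-free estimate
$|P|_2\le A\|P\|_\infty^{1-\theta}|P|_\infty^\theta$, with $0\le\theta\le1$,
requires $\theta\le1/(m+1)$. Moreover, all coefficients can be exponentially
small in $m$ while $|P|_2=2^{-1/2}$.

\textup{(b)} If $\|P\|_\infty$ is replaced by the supremum over $[-1,1]^n$,
then such an estimate for all real polynomials of degree $m=2k$, with
$\theta\le1/2$, requires $A\ge(2^k/(k+1))^{1/2}$.
\end{proposition}

\begin{proof}
(a) Let $U$ be the unitary Fourier matrix of order $n$, and let
$u:=n^{-1/2}(1,\ldots,1)$. The form
\[
 P(x^1,\ldots,x^m):=u^{\mathsf T}\operatorname{diag}(x^1)\,U
 \operatorname{diag}(x^2)\cdots U\operatorname{diag}(x^m)\,u
\]
is bounded by one on the polydisc, and its $n^m$ coefficients have modulus
$n^{-(m+1)/2}$. Let $n\to\infty$ for the first consequence, and take $n=2$
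for the second.

(b) The polynomial $(x^2-y^2)^k$ has norm one on $[-1,1]^2$, and
$|P|_2\ge|P|_\infty\ge2^k/(k+1)$. Hence $A\ge|P|_\infty^{1-\theta}$ has the
stated size.
\end{proof}

Part~(b) does not concern real tetrahedral polynomials, that is, functions on
the Boolean cube. Our proofs do not extend to them, because the relation
$x_i^2=1$ allows factors of a power to cancel and destroys the second bound of
Lemma~\ref{lem:powers}. We do not know whether \eqref{eq:B} holds on the cube,
or whether the logarithmic factor in \eqref{eq:A} can be removed for all
complex polynomials.

\end{document}
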